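\documentclass[leqno,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ff}{\mathfrak{F}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tG}{\mathsf{G}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Zh}{\widehat{Z}}
\newcommand{\Cl}{\operatorname{Cl}}
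\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSO}{\operatorname{PSO}}
\newcommand{\ur}{\mathrm{ur}}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\begin{center}
{\huge\textbf{The growth of maximal non-uniform\\[.5ex] lattices in simple Lie groups}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent\textbf{Abstract.}
Let $m_H(x)$ count the conjugacy classes of maximal non-uniform arithmetic lattices of covolume at most $x$ in a simple Lie group $H$. Belolipetsky showed that $m_H(x)$ lies between two powers of $x$. We determine the exponent. It equals $2/\delta$, where $\delta$ is the least codimension of a proper closed subgroup in the compact group of the same type. Outside the types $\tD_r$ and $\tE_6$ we obtain an asymptotic formula. The results are unconditional, except that for $\PSL_3(\C)$, for type $\tE_6$, and for type $\tD_4$ apart from $\PSO_0(7,1)$ the upper bound assumes the standard conjecture on torsion in class groups. For the real forms of $\tE_6$ we prove that the upper bound is equivalent to a moment estimate for the $3$-torsion of quadratic fields.

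\section{Introduction}

A simple Lie group contains only finitely many conjugacy classes of arithmetic lattices of bounded covolume. This goes back to Wang~\cite{Wang}, Borel~\cite{Bo81}, and Borel and Prasad~\cite{BP}. Since every lattice lies in a maximal one, a quantitative version has to start with the maximal lattices. In this paper we find the rate at which the number of non-uniform ones grows. We treat the even orthogonal groups separately, and we relate the few remaining groups to the statistics of class groups.

The model case is $\PSL_2(\R)$. By Helling~\cite{He}, the maximal groups commensurable with the modular group are conjugate to the groups $\Gamma_0^+(N)$ with squarefree $N$. Their covolume is proportional to $\prod_{p\mid N}(p+1)/2$, and their number up to covolume $x$ has order $x\log x$.

For general groups the best result known to us is due to Belolipetsky~\cite{Be}, with a supplement for type $\tA_1$ in~\cite{BGLS}. It says that the number of maximal non-uniform arithmetic lattices lies between $x^{A'}$ and $x^{B'}$ for certain positive constants $A'$ and $B'$. This bound is an ingredient in the count of all non-uniform lattices by Belolipetsky and Lubotzky~\cite{BL}. The true exponent was left open.

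In contrast to the model case, several number fields vary along with the level. Their class groups enter twice: they govern the index of a principal arithmetic group in its normalizer, and they govern the number of conjugacy classes with the same local behaviour. An estimate by class numbers, as in~\cite{BP} and~\cite{Be}, loses a power of the discriminant each time.

Let $H$ be a connected, non-compact, simple Lie group with trivial centre and a fixed Haar measure. Thus $H=\bH(F)^\circ$, where $F$ is $\R$ or $\C$ and $\bH$ is an absolutely simple adjoint $F$-group. The type and the rank $r$ of $H$ are those of the root system of $\bH$, and we regard $\tA_3$ as $\tD_3$. We write $m_H(x)$ for the number of conjugacy classes of maximal non-uniform arithmetic lattices in $H$ of covolume at most $x$. Define $\delta$ and $\beta$ by the table
\begin{center}
\begin{tabular}{ccccccccccc}
\toprule
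 & $\tA_1$ & $\tA_r$ & $\tB_r$ & $\tC_r$ & $\tD_r$ & $\tE_6$ & $\tE_7$ & $\tE_8$ & $\tF_4$ & $\tG_2$\\
 & & {\scriptsize $r\neq1,3$} & {\scriptsize $r\geq2$} & {\scriptsize $r\geq3$} & {\scriptsize $r\geq3$}\\
\midrule
$\delta$ & $2$ & $2r$ & $2r$ & $4r-4$ & $2r-1$ & $26$ & $54$ & $112$ & $16$ & $6$\\
$\beta$ & $2$ & $1/2$ & $2^{1+1/r}$ & $1$ & -- & -- & $2^{28/27}$ & $1$ & $1$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
and put $\alpha=2/\delta$. The number $\delta$ is the least codimension of a proper closed subgroup in the compact group of the given type. For a number field $K$ let $D_K$ be the absolute value of its discriminant and $\Cl_K[p]$ the $p$-torsion of its class group. We shall refer to the following case of the torsion conjecture for class groups:
\begin{gather*}\tag{T}
 |\Cl_K[p]|\ll_\varepsilon D_K^{\varepsilon}\quad\text{for } p\in\{2,3\},\ [K:\Q]\leq6,\ \varepsilon>0 .
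\end{gather*}

\begin{theorem}\label{thm:main}
Let $x\to\infty$.
\begin{enumerate}
\item[a)] If $H$ is not of type $\tD_r$ or $\tE_6$ and $H\neq\PSL_3(\C)$, there is a constant $c_H>0$ with
\[
 m_H(x)\sim c_H\,x^{\alpha}(\log x)^{\beta-1}.
\]
\item[b)] If $H$ is of type $\tD_r$ with $r\neq4$, or if $H=\PSO_0(7,1)$, there is a constant $C$ with
\[
 x^{\alpha}(\log x)^{-1}\ll m_H(x)\ll x^{\alpha}(\log x)^{C}.
\]
\item[c)] For all other $H$ one has $m_H(x)\gg x^{\alpha}(\log x)^{-1}$. If\/ \textup{(T)} holds, then $m_H(x)=x^{\alpha+o(1)}$, and the formula in a) is also valid for $\PSL_3(\C)$.
\end{enumerate}
\end{theorem}

We do not prove the upper bound in c) unconditionally. Theorem~\ref{thm:E6} shows that for the real forms of $\tE_6$ it is itself a statement about class groups. Uniform lattices are not considered here. For them even polynomial growth is equivalent to a polynomial bound for the number of number fields of arbitrary degree (cf.~\cite{Be}).

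The proof uses Prasad's volume formula~\cite{Pr} and the description of maximal arithmetic groups in~\cite{Ro}, \cite{BP}, \cite{RC}. It is known that the index of the normalizer depends only on a torsion subgroup of a class group (cf.~\cite{Ro}, \cite{BL}, and~\cite{KRW} for the Hermitian modular group). In Section~\ref{sec:torsion} we use duality to show that the index and the number of conjugacy classes are essentially equal, and we bound both by that torsion subgroup. This allows us to sum over all fields. The main term comes from the local types of smallest covolume, which we count in Section~\ref{sec:asymp} by a method of Wirsing~\cite{Wi}.

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes constants that depend only on $H$ and may change from line to line. Implied constants depend on $H$ and $\varepsilon$ unless further data are said to be fixed. We write $\nu(\cdot)$ for the number of distinct prime divisors.

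A commensurability class of non-uniform arithmetic lattices in $H$ is given by a triple $(k,G,\iota)$. Here $k=\Q$ if $F=\R$, and $k\subseteq\C$ is imaginary-quadratic if $F=\C$. The group $G$ is simply connected, absolutely almost simple and isotropic over $k$, and $\iota$ is an $F$-isomorphism from its adjoint group $\Gb$ to $\bH$. The class determines the triple up to isomorphism, and its commensurator is $\iota(\Gb(k))\cap H$ (cf.~\cite{Bo66}).

The group $G$ is an inner twist of a quasi-split group $G^*$. The latter is determined by an extension $\ell/k$ of degree at most $3$, whose Galois closure is the splitting field. Degree $3$ occurs only in type $\tD_4$. Let $D_{\ell/k}$ be the norm of the relative discriminant. Let $Z$ be the centre of $G^*$, let $n$ be its exponent, and put $\Zh=\Hom(Z,\mathbb{G}_m)$. We use strong and real approximation (\cite{PR}, Chapter~7) and the following facts.
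\begin{enumerate}
\item[(F1)] One has $\Ho^1(k_v,G)=1$ for finite $v$, and $\Ho^1(k,G)\to\Ho^1(F,G)$ is injective (\cite{PR}, Chapter~6).
\item[(F2)] Let $\inv_v:\Ho^1(k_v,\Gb^*)\to\Ho^2(k_v,Z)\subseteq\Hom(\Zh(k_v),\Q/\Z)$ be the boundary map, which is bijective for finite $v$. The set $\Ho^1(k,\Gb^*)$ of inner twists is in bijection with the almost everywhere trivial families $(\gamma_v)$ for which $\sum_v\inv_v\gamma_v$ vanishes on $\Zh(k)$ (\cite{PR}, Theorem~6.22, and \cite{Ko}, 2.6). We call this condition \emph{reciprocity}.
\item[(F3)] A Galois-stable set of nodes of the Dynkin diagram is distinguished in the Tits index over $k$ if and only if it is distinguished over every $k_v$ (\cite{Ha}, Satz~4.3.3).
\end{enumerate}
For the Tits indices over local fields we refer to~\cite{Ti66}.

\subsection{Reduction to local data}

Let $v$ be a finite place with residue field of order $q_v$, and let $G_v$ be the twist of $G^*$ by $\gamma_v\in\Ho^1(k_v,\Gb^*)$. The $G_v(k_v)$-orbits of facets in the building correspond to the non-empty subsets $\theta_v$ of the set of vertices of a chamber. The abelian group $\Ho^1(k_v,Z)$ is the quotient of $\Gb_v(k_v)$ by the image of $G_v(k_v)$, so it acts on this set of vertices.

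A \emph{local type} $\tau_v$ consists of $\gamma_v$ and an orbit of sets $\theta_v$. There are at most $C$ local types at each place. Let $L(\tau_v)\subseteq\Ho^1(k_v,Z)$ be the stabilizer of $\theta_v$. We call $\tau_v$ \emph{admissible} if $G_v$ is isotropic and $L(\tau_v)$ is transitive on $\theta_v$. If $v$ is unramified in $\ell$, there is exactly one hyperspecial type (\cite{Ti79}, 2.5). For $v\nmid n$ its stabilizer is the unramified subgroup $\Ho^1_\ur(k_v,Z)$.

Let $M$ be the reductive quotient of the parahoric group of type $\tau_v$. Let $M^*$ be that of the special parahoric group of $G^*(k_v)$ fixed in \cite{Pr}, 1.2, which is hyperspecial when $v$ is unramified in $\ell$. Put
\[
 d(\tau_v)=\dim M^*-\dim M,\qquad e(\tau_v)=q_v^{(\dim M+\dim M^*)/2}\big/\,|M(\mathbb{F}_{q_v})|.
\]
Then $e(\tau_v)>1$ by \cite{Pr}, 2.10. The order formula for finite reductive groups gives
\begin{gather*}\tag{1}\label{eq:e}
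 (1+q_v^{-1})^{-r}\leq e(\tau_v)\,q_v^{-d(\tau_v)/2}\leq(1-q_v^{-1})^{-r},
\end{gather*}
and $e(\tau_v)=1+O(q_v^{-2})$ for the hyperspecial type.

A \emph{genus} $\tau$ consists of $k$, $\ell$, a class $\gamma_\infty\in\Ho^1(F,\Gb^*)$ whose twist is isomorphic to $\bH$, and local types $\tau_v$ that are hyperspecial for almost all $v$. Let $\Acal$ be the kernel of $\Ho^1(k,Z)\to\Ho^1(F,Z)$. We write $\Acal_\tau$ for the kernel and $c(\tau)$ for the order of the cokernel of
\begin{gather*}\tag{2}\label{eq:map}
 \Acal\longrightarrow\bigoplus_{v\nmid\infty}\Ho^1(k_v,Z)/L(\tau_v).
\end{gather*}
Both are finite by Lemma~\ref{lem:selmer} below. Define
\begin{gather*}\tag{3}\label{eq:vol}
 \vol(\tau)=\frac{|Z(k)|}{|\Acal_\tau|}\;D_k^{\dim G/2}\,D_{\ell/k}^{\sigma/2}\prod_{v\nmid\infty}e(\tau_v).
\end{gather*}
Here $\sigma$ is the constant of \cite{Pr}, 0.4, which matters only for $\ell\neq k$. In type $\tA_r$ it is $r(r+3)/2$ for even $r$ and $(r-1)(r+2)/2$ for odd $r$. In the types $\tD_r$ and $\tE_6$ one has $\sigma=\delta$.

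We call $\tau$ \emph{global} if the $\gamma_v$ satisfy reciprocity and the resulting group $G$ is isotropic. We call $\tau$ \emph{maximal} if $\Acal_\tau$ is transitive on $\theta_v$ for all $v$. All local types of a global maximal genus are admissible. The first lemma is essentially contained in \cite{Ro}, \cite{BP} and \cite{RC}. We include the proof since we need an exact count.

\begin{lemma}\label{lem:count}
For a suitable normalization of the Haar measure one has
\[
 m_H(x)=\sum_{\substack{\tau\ \text{global and maximal}\\ \vol(\tau)\leq x}}\kappa(\tau)\,c(\tau),
\]
where $\frac16\leq\kappa(\tau)\leq6$. Outside type $\tD_4$ the factor $\kappa(\tau)=\kappa$ depends only on $H$.
\end{lemma}

\begin{proof}
First fix an isotropic inner twist $G$ and an isomorphism $\iota$. The group $H$ is the image of $G(F)$. By (F1), the quotient of the commensurator by the image of $G(k)$ is therefore $\Acal$.

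A lattice in the commensurability class is finitely generated. Hence it fixes the hyperspecial vertex defined by $G(\mathcal{O}_v)$ for almost all $v$. At the other finite places it is bounded and stabilizes a facet. Thus it lies in the stabilizer $\Gamma_\Ff$, taken in the commensurator, of such a family of facets $\Ff=(\Ff_v)$. Let $\tau$ be the genus of $\Ff$ and $\Lambda$ the stabilizer of $\Ff$ in $G(k)$.

By strong approximation, $G(k)$ is transitive on the families with given sets $\theta_v$. So the quotient of $\Gamma_\Ff$ by the image of $\Lambda$ is $\Acal_\tau$. Prasad's formula (\cite{Pr}, Theorem~3.7) for $\Lambda$ now shows that the covolume of $\Gamma_\Ff$ is $\vol(\tau)$ times a constant depending only on $H$.

Strong approximation also shows that $\Lambda$ is dense in the parahoric group of $\Ff_v$, whose fixed point set is the closure of $\Ff_v$. Therefore $\Gamma_\Ff\subseteq\Gamma_{\Ff'}$ holds if and only if each $\Ff'_v$ is a $\Gamma_\Ff$-stable face of $\Ff_v$. It follows that $\Gamma_\Ff$ determines $\Ff$, and that $\Gamma_\Ff$ is maximal if and only if $\tau$ is. The conjugacy classes of maximal lattices thus correspond to $\Acal$-orbits of families $(\theta_v)$. The families of genus $\tau$ form a principal homogeneous space under the right hand side of \eqref{eq:map}, so they fall into $c(\tau)$ orbits.

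It remains to vary $\iota$. Put
\[
 o(G)=[\Aut(\Gb)(k):\Gb(k)],\qquad o(\bH)=[\Aut(\bH)(F):\bH(F)].
\]
By real approximation, $\Gb(k)$ meets every component of $\Gb(F)$. Hence $G$ gives rise to $o(\bH)/o(G)$ commensurability classes up to conjugation in $H$. On the other hand, exactly $o(G^*)/o(G)$ elements of $\Ho^1(k,\Gb^*)$ define a group isomorphic to $G$. So each inner twist has to be counted with the weight $\kappa=o(\bH)/o(G^*)$. Outside type $\tD_4$ the number $o(G^*)$ is the order of the automorphism group of the Dynkin diagram.
\end{proof}

\subsection{Local types of small covolume}

Fix $q_0\geq\max(4,n^2)$, large in terms of $H$. We call a finite place \emph{good} if it is unramified in $\ell$ and $q_v>q_0$. In particular, good places do not divide $2n$. An admissible type at a good place is called \emph{basic} if $d(\tau_v)=\delta$.

\begin{lemma}\label{lem:basic}
At a good place every type other than the hyperspecial one satisfies $d(\tau_v)\geq\delta$. Outside the types $\tD_r$ and $\tE_6$ the basic types are as follows.
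\begin{enumerate}
\item[\textup{(I)}] In type $\tA_r$, $r\geq2$, there is one basic type at each good place that is inert in $\ell$, and there are no others. In the types $\tC_r$, $\tE_8$, $\tF_4$, $\tG_2$ there is one at each good place. In all these cases $\theta_v$ is a vertex and $L(\tau_v)=\Ho^1_\ur(k_v,Z)$. The class $\gamma_v$ is trivial except in type $\tA_r$ with odd $r$. In that case all nodes but the middle one are distinguished over $k_v$.
\item[\textup{(II)}] In the types $\tA_1$, $\tB_r$, $\tE_7$ one has $Z=\mu_2$ and $\ell=k$. At each good place there is one basic type with trivial $\gamma_v$, and in the types $\tB_r$, $\tE_7$ a second one with non-trivial $\gamma_v$. They satisfy $L(\tau_v)=\Ho^1(k_v,Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the description in \cite{Ti79} and \cite{BP}, Section~2. Let $\Omega$ be the quotient of the coweight lattice by the coroot lattice, acting on the extended Dynkin diagram. Frobenius acts on this diagram as $\omega\varphi$. Here $\varphi$ is its action for $G^*$, and $\omega\in\Omega$ represents $\gamma_v$ in the group of coinvariants $\Omega_\varphi$. The vertices of a chamber are the Frobenius orbits of nodes, so $\theta_v$ is a Frobenius-stable set $J$ of nodes. The group $M$ has rank $r$, and its diagram is the complement of $J$. The group $\Ho^1(k_v,Z)$ acts through $\Ho^1/\Ho^1_\ur\cong\Omega^\varphi$.

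Inspection of the diagrams gives $d(\tau_v)\geq\delta$ unless $J$ is a single special node. Outside $\tD_r$ and $\tE_6$, equality means that the diagram of $M$ is
\[
 \tA_{r-1}\subset\tA_r,\quad \tD_r\subset\tB_r,\quad \tC_1\tC_{r-1}\subset\tC_r,\quad \tE_6\subset\tE_7,\quad \tA_1\tE_7\subset\tE_8,\quad \tB_4\subset\tF_4,\quad \tA_2\subset\tG_2 .
\]
In $\tE_8$, $\tF_4$, $\tG_2$ the set $J$ is a uniquely determined node and $\Omega=1$. In $\tC_r$ there are two possible nodes, and $\Omega$ interchanges them. So $\gamma_v$ must be trivial, and we get one type with trivial stabilizer in $\Omega$. In $\tA_1$, $\tB_r$, $\tE_7$ the set $J$ is unique and is a single orbit of $\Omega\cong\Z/2\Z$. This gives one type for each $\gamma_v$, but the non-split form of $\tA_1$ is anisotropic.

In $\tA_r$, $r\geq2$, the set $J$ is an edge of an $(r+1)$-gon, and no non-trivial rotation preserves it. The type is therefore admissible only if Frobenius is a reflection that flips this edge, so $v$ must be inert. For even $r$ one has $\Omega_\varphi=1$, and exactly one edge is flipped. For odd $r$ no edge is flipped if $\gamma_v$ is trivial. Otherwise two edges are flipped, and $\Omega^\varphi\cong\Z/2\Z$ interchanges them. Then $G_v$ is the special unitary group of a Hermitian form of dimension $r+1$ and Witt index $(r-1)/2$.
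\end{proof}

The next lemma supplies the groups needed for the lower bounds.

\begin{lemma}\label{lem:exist}
Let $k=\Q$ if $F=\R$ and $k=\Q(i)$ if $F=\C$. There is an isotropic $k$-group $G$ with $\Gb_F\cong\bH$ that is quasi-split at all odd finite places.

In the types $\tA_r$ $(r\geq2)$, $\tD_r$ and $\tE_6$, such a group exists for $\gg X/\log X$ quadratic extensions $\ell/k$ with $D_{\ell/k}\leq X$, each ramified at only one odd finite place. In type $\tA_r$ it has the same distinguished nodes as $\bH$.
\end{lemma}

\begin{proof}
For $F=\C$ take the split group, respectively the quasi-split groups belonging to $\ell=k(\sqrt{\varpi})$ with Gaussian primes $\varpi$.

Let $F=\R$. By \cite{Mo}, Proposition~6.1, there is a $\Q$-form $G_0$ that splits over $\Q(i)$, is quasi-split at all odd primes, and has $\Q$-rank equal to its $\R$-rank. This proves the first claim.

For the second, choose an involution $\varphi$ of the Dynkin diagram that stabilizes a non-empty set $I$ of distinguished nodes of $\bH$. If $\bH$ is an outer form, take the Galois action and all distinguished nodes. For inner forms of type $\tA_r$, $\tD_3$ or $\tE_6$, take the opposition involution and all distinguished nodes. For inner forms of type $\tD_r$, $r\geq4$, the node $1$ or the node $2$ is distinguished in a suitable numbering, and we let $I$ consist of this node.

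For a prime $p\equiv1\pmod 8$ put $\ell=\Q(\sqrt{p})$ if $\bH$ is inner and $\ell=\Q(\sqrt{-p})$ if it is outer. Let $G^*$ be the quasi-split group on whose diagram $\ell$ acts through $\varphi$. Over $\R$ and $\Q_2$ it is isomorphic to the quasi-split inner form of $G_0$. Take $\gamma_\infty$ and $\gamma_2$ from $G_0$, and let all other $\gamma_v$ be trivial. The group $\Zh(\Q)$ for $G^*$ is contained in the one for $G_0$, so reciprocity holds. The set $I$ is distinguished at all places, hence over $\Q$ by (F3).
\end{proof}

\section{Torsion in class groups}\label{sec:torsion}

For a genus $\tau$ let $S=S(\tau)$ be the set of finite places that are not good or at which $\tau_v$ is not hyperspecial. It contains the places above $2$, so it is not empty. Let $\Ho^1_S$ denote the group of classes that are unramified at all finite places outside $S$. With $n'$ the odd part of $n$, put
\[
 h=h(k,\ell)=\begin{cases}|\Cl_\ell[n']|,&\text{if }[\ell:k]\leq2,\\ |\Cl_\ell[2]|,&\text{if }[\ell:k]=3.\end{cases}
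\]

\begin{lemma}\label{lem:selmer}
Both $|\Acal_\tau|$ and $c(\tau)$ lie between $C^{-|S|}\,|\Ho^1_S(k,\Zh)|$ and $C^{|S|}\,|\Ho^1_S(k,\Zh)|$. Moreover
\[
 |\Ho^1_S(k,\Zh)|\leq C^{|S|+\nu(D_k)}\,h .
\]
\end{lemma}

\begin{proof}
The group $\Acal_\tau$ is the Selmer group of $Z$ for the local conditions $L(\tau_v)$ at the finite places and $0$ at infinity. Let $\Sigma\subseteq\Ho^1(k,\Zh)$ be the dual Selmer group, which is defined by the annihilators of these conditions. Outside $S$ the annihilators are the unramified subgroups. All local cohomology groups have bounded order, since $[k:\Q]\leq2$. Thus $\Sigma$ has index at most $C^{|S|}$ in $\Ho^1_S(k,\Zh)$.

By Poitou--Tate duality (\cite{NSW}, 8.6.10), $\Sigma$ is dual to the cokernel of
\[
 \Ho^1(k,Z)\longrightarrow\Ho^1(F,Z)\oplus\bigoplus_{v\nmid\infty}\Ho^1(k_v,Z)/L(\tau_v).
\]
The cokernel of \eqref{eq:map} is a subgroup of this cokernel of index at most $|\Ho^1(F,Z)|$. The formula of Greenberg and Wiles (\cite{NSW}, 8.7.9) reads
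\[
 \frac{|\Acal_\tau|}{|\Sigma|}=\frac{|Z(k)|}{|\Zh(k)|\,|Z(F)|}\prod_{v\in S}\frac{|L(\tau_v)|}{|Z(k_v)|}.
\]
This proves the first assertion.

If $K/k$ has degree at most $3$ and $j\leq\max(n,3)$, class field theory gives
\begin{gather*}\tag{4}\label{eq:cft}
 |\Ho^1_S(K,\Z/j\Z)|\leq C^{|S|}\,|\Cl_K[j]|,
\end{gather*}
where $S$ also stands for the places of $K$ above $S$. Let $[\ell:k]\leq2$. The odd part of $\Zh$ is cyclic of order $n'$ and becomes trivial over $\ell$. Restriction to $\ell$ is injective on its cohomology, so it contributes at most $C^{|S|}h$. On the $2$-primary part the Galois group acts through a group of order at most $2$. Hence all composition factors of this part are $\Z/2\Z$. By \eqref{eq:cft} and genus theory, each of them contributes at most $C^{|S|}2^{\nu(D_k)}$.

If $[\ell:k]=3$, then $\Zh$ is a direct summand of the module induced from $\Z/2\Z$ over $\ell$. Now Shapiro's lemma and \eqref{eq:cft} apply.
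\end{proof}

For a sufficiently large constant $C$ put
\[
 W(\tau)=D_k^{\dim G/2}\,D_{\ell/k}^{\sigma/2}\prod_{v\in S,\ v\ \text{good}}q_v^{d(\tau_v)/2},\qquad B(\tau)=C^{|S|+\nu(D_k)}\,h .
\]
From \eqref{eq:e}, \eqref{eq:vol} and Lemma~\ref{lem:selmer} we obtain the basic estimates
\begin{gather*}\tag{5}\label{eq:basic}
 c(\tau)\leq B(\tau),\qquad \vol(\tau)\geq W(\tau)/B(\tau),\qquad B(\tau)\ll h\,W(\tau)^{\varepsilon}.
\end{gather*}
The last one holds because the product of the $q_v$, $v\in S$, is $\ll W(\tau)$. We also note that \eqref{eq:cft} with $K=k$ and $j=2$ yields
\begin{gather*}\tag{6}\label{eq:quad}
 \#\{\ell/k\ \text{quadratic with discriminant }\df\}\leq C^{1+\nu(\df)+\nu(D_k)} .
\end{gather*}

\section{Asymptotic formulas}\label{sec:asymp}

In this section $H$ is not of type $\tD_r$ or $\tE_6$. We use the cases (I) and (II) of Lemma~\ref{lem:basic}. Put $w=1$ in case (I) and $w=2$ in case (II), so that $w=[L(\tau_v):\Ho^1_\ur(k_v,Z)]$ for basic $\tau_v$. Given $k$ and $\ell$, let $\Pcal$ be the set of places that carry basic types, and let $b\in\{1,2\}$ be the number of basic types at each of them. Put $\rho=1/2$ in type $\tA_r$, $r\geq2$, and $\rho=1$ otherwise. Then $\Pcal$ is empty or has density $\rho$, and the table gives
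\[
 \beta=b\,\rho\,w^{\alpha}.
\]

Let $e_v^0$ be the value of $e$ on the hyperspecial type at $v$. We attach to a basic type the number
\[
 p=p(\tau_v)=\Bigl(\frac{e(\tau_v)}{w\,e_v^0}\Bigr)^{\alpha}=w^{-\alpha}q_v\bigl(1+O(q_v^{-1})\bigr).
\]
We have $p\geq2$ by the choice of $q_0$. Let $S$ be a finite set of places. The letter $\mf$ runs through the finite sets of basic types at distinct places outside $S$, and $|\mf|$ is the product of the corresponding numbers $p$. The \emph{sign} of $\mf$ is $(-1)^j$, where $j$ counts the members with non-trivial $\gamma_v$. In case (II) we call $\mf$ \emph{full} if each ideal class of $k$ contains at least two of its places.

\begin{lemma}\label{lem:wirsing}
Let $N(Y)$ be the number of $\mf$ with $|\mf|\leq Y$.
\begin{enumerate}
\item[a)] For $Y\geq1$ one has $N(Y)\ll D_\ell^{\varepsilon}\,Y(\log3Y)^{\beta-1}$, uniformly in $k$, $\ell$ and $S$.
\item[b)] If $k,\ell,S$ are fixed and $\Pcal\neq\emptyset$, then $N(Y)\sim c\,Y(\log Y)^{\beta-1}$ for some $c>0$. If there are basic types with non-trivial $\gamma_v$, each sign accounts for asymptotically half of $N(Y)$.
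\item[c)] In case \textup{(II)}, for fixed $k$ and $S$, only $o(N(Y))$ of these $\mf$ are not full.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow Wirsing's argument~\cite{Wi}, and we may assume $\Pcal\neq\emptyset$. Put
\[
 \vartheta(Y)=\sum_{p\leq Y}\log p,\qquad R(Y)=\sum_{|\mf|\leq Y}|\mf|^{-1},\qquad f(s)=\sum_{\mf}|\mf|^{-s},
\]
where the first sum is over the basic types outside $S$. Then $\vartheta(Y)\ll Y$ uniformly. We start from the identity
\begin{gather*}\tag{9}\label{eq:cheb}
 \sum_{|\mf|\leq Y}\log|\mf|=\sum_{|\mf|\leq Y}\ {\sum_{p\leq Y/|\mf|}}'\log p ,
\end{gather*}
in which the dash excludes the places of $\mf$.

a) The right hand side of \eqref{eq:cheb} is $\ll YR(Y)$. Adding $\log(3Y/|\mf|)\leq3Y/|\mf|$ for each $\mf$ gives
\begin{gather*}\tag{10}\label{eq:upper}
 N(Y)\log3Y\ll Y\,R(Y).
\end{gather*}
The same proof applies to any family of sets $\mf$ that is closed under taking subsets, with $N$ and $R$ formed for that family.

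We have $p^{-s}=w^{\alpha s}q_v^{-s}+O(q_v^{-2})$ for $1<s\leq2$. Also $(w^{\alpha s}-w^\alpha)\sum_vq_v^{-s}$ is uniformly bounded and tends to $0$ as $s\to1$. Hence
\begin{gather*}\tag{11}\label{eq:logf}
 \log f(s)=b\,w^{\alpha}\sum_{v\in\Pcal\setminus S}q_v^{-s}+O(1),
\end{gather*}
and for fixed $k,\ell,S$ the error term has a limit as $s\to1$. The sum over $v$ is at most $\log\zeta_k(s)$. If $\rho=1/2$, it is at most $\log\zeta_k(s)-\frac12\log\zeta_\ell(s)+O(1)$.

For fields $K$ of degree at most $4$ one has
\[
 D_K^{-\varepsilon}\ll(s-1)\zeta_K(s)\ll D_K^{\varepsilon}\qquad(1<s\leq2).
\]
For $s\geq1+1/\log3D_K$ this follows from $1\leq\zeta_K(s)\leq\zeta(s)^4$. For smaller $s$ it follows from the Brauer--Siegel theorem, since $s(s-1)$ times the completed zeta function increases for $s\geq1$. Thus $f(s)\ll D_\ell^{\varepsilon}(s-1)^{-\beta}$. Taking $s=1+1/\log3Y$ gives $R(Y)\ll D_\ell^\varepsilon(\log3Y)^{\beta}$, and \eqref{eq:upper} proves a).

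b) Now $k,\ell,S$ are fixed. By the Chebotarev density theorem $\vartheta(Y)\sim\beta Y$. By \eqref{eq:logf}, $(s-1)^\beta f(s)$ has a positive limit as $s\to1$. So Karamata's Tauberian theorem gives $R(Y)\sim c'(\log Y)^\beta$ with $c'>0$.

Put $E=Y\bigl(1+(\log Y)^{\beta-1}\bigr)=o(YR(Y))$. By a) we have $N(t)\ll tE/Y$ for $t\leq Y$. Therefore the left hand side of \eqref{eq:cheb} is
\[
 N(Y)\log Y-\int_1^YN(t)\,\frac{dt}{t}=N(Y)\log Y+O(E).
\]
Removing the dash changes the right hand side by at most $\sum N(Y/pp')\log p\ll E$, where the sum is over pairs of basic types at the same place. For any fixed $T$, the terms with $|\mf|>Y/T$ contribute $O_T(E)$. Hence the right hand side is asymptotic to $\beta YR(Y)$. This proves the first claim.

Suppose that there are basic types with non-trivial $\gamma_v$. The series $f(s)$ twisted by the sign has the Euler factors $1-p^{-s}$ in case (I) and $1+O(q_v^{-2})$ in case (II). So it stays bounded as $s\to1$. By Karamata's theorem each sign accounts for asymptotically half of $R(Y)$.

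The basic types of either sign contribute $(\beta_\pm+o(1))Y$ to $\vartheta(Y)$, where $\beta_++\beta_-=\beta$. Restrict the left hand side of \eqref{eq:cheb} to one sign. The argument above then yields the main term $(\beta_++\beta_-)\,YR(Y)/2$.

c) The sets that are not full form a family closed under taking subsets. Prime ideals are equidistributed among the ideal classes. So the sum $R(Y)$ formed for this family is
\[
 \ll(\log\log Y)(\log Y)^{\beta(1-1/|\Cl_k|)}.
\]
Now apply \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,a)]
A \emph{core} is a genus whose local types are all admissible and none of them basic. It need not be global. Every genus $\tau$ with admissible local types arises from a unique core $\tau^0$ by replacing some hyperspecial types by a set $\mf$ of basic types. The places of $\mf$ lie outside $S=S(\tau^0)$. Let $m(\tau^0,x)$ be the part of the sum in Lemma~\ref{lem:count} that belongs to $\tau^0$, and put
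\[
 \lambda(\tau^0,x)=m(\tau^0,x)\,x^{-\alpha}(\log x)^{1-\beta}\qquad(x\geq2).
\]
We show that $\lambda(\tau^0,x)$ has a majorant that is independent of $x$ and summable over all cores. Then we show that it has a limit as $x\to\infty$ for each core, and that one of these limits is positive. The claim follows by dominated convergence.

\smallskip\noindent\emph{The majorant.}
Write $B=B(\tau^0)$ and $W=W(\tau^0)$. Each member of $\mf$ enlarges one group $L(\tau_v)$ by the index $w$. Hence $c(\tau)\leq c(\tau^0)$ and $|\Acal_\tau|\leq w^{\#\mf}|\Acal_{\tau^0}|$. By \eqref{eq:basic} this gives
\begin{gather*}\tag{12}\label{eq:core}
 c(\tau)\leq B,\qquad\vol(\tau)\geq|\mf|^{1/\alpha}\,W/B .
\end{gather*}
Thus $m(\tau^0,x)\leq\kappa BN(Y)$ with $Y=(xB/W)^\alpha$, and it vanishes if $Y<1$. We have $1\leq B\ll W^C$. So for $Y\geq1$ the quotient $\log3Y/\log x$ and its inverse are both $\ll\log3W$. Lemma~\ref{lem:wirsing}\,a) and \eqref{eq:basic} now give
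\[
 \lambda(\tau^0,x)\ll h^{1+\alpha}\,W^{-\alpha+\varepsilon}.
\]

In a core one has $d(\tau_v)\geq\delta+1$ at every good place in $S$. For small $\varepsilon$, the sum over the local types at the good places is therefore at most
\[
 \prod_v\bigl(1+Cq_v^{-(\delta+1)(\alpha-\varepsilon)/2}\bigr)\ll1 .
\]
At the other places there are at most $C^{1+\nu(D_{\ell/k})}$ choices. So it suffices to show, for some $\varepsilon>0$, that
\begin{gather*}\tag{13}\label{eq:conv}
 \sum_{k,\ell}h(k,\ell)^{1+\alpha}\,D_k^{-\dim G/\delta+\varepsilon}\,D_{\ell/k}^{-\sigma/\delta+\varepsilon}<\infty .
\end{gather*}

Unless $H$ has type $\tA_r$ with $r\geq2$, we have $\ell=k$, $h=1$ and $\dim G/\delta\geq3/2$. Then \eqref{eq:conv} is clear.

In type $\tA_r$, $r\geq2$, we have $\alpha=1/r$ and $\dim G/\delta=(r+2)/2$. We use the class number bound $h\ll D_\ell^{1/2+\varepsilon}$. The terms with $\ell=k$ converge because $(r+2)/2-(1+\alpha)/2>1$. For quadratic $\ell/k$ we have $D_\ell=D_k^2D_{\ell/k}$. In view of \eqref{eq:quad}, these terms converge if
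\[
 \frac{r+2}{2}-(1+\alpha)>1\quad\text{and}\quad\frac{\sigma}{\delta}-\frac{1+\alpha}{2}>1 .
\]
Both inequalities hold for $r=4$ and for $r\geq6$.

For $r=2$ and $r=5$ we have $h=|\Cl_\ell[3]|$, and we use
\begin{gather*}\tag{14}\label{eq:DH}
 \sum_{D_\ell\leq X}|\Cl_\ell[3]|\ll X^{1+\varepsilon}.
\end{gather*}
For quadratic fields this is due to Davenport and Heilbronn~\cite{DH}. For quartic fields whose Galois closure is dihedral of order $8$ it follows from \cite{LWW}, Theorem~1.1, since there are $O(X)$ of them. For the $O(X^{1/2+\varepsilon})$ Galois quartic fields it follows from the class number bound. A quartic field contains at most three fields $k$.

If $r=5$, then $\sigma/\delta=7/5$, and the general term of \eqref{eq:conv} is $\ll h\,D_\ell^{1/10-7/5+C\varepsilon}$. If $r=2$, then $\sigma/\delta=5/4$, and $k=\Q$ because $H\neq\PSL_3(\C)$. In this case $h\ll D_\ell^{1/3+\varepsilon}$ by Ellenberg and Venkatesh~\cite{EV}, so the general term is $\ll h\,D_\ell^{1/6-5/4+C\varepsilon}$. In both cases \eqref{eq:DH} gives convergence.

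\smallskip\noindent\emph{The limit in case \textup{(I)}.}
If $\Pcal$ is empty, the limit is $0$. Otherwise the groups $L(\tau_v)$ do not depend on $\mf$, and the basic types are vertices. Hence
\[
 c(\tau)=c(\tau^0),\qquad\vol(\tau)=\vol(\tau^0)\,|\mf|^{1/\alpha},
\]
and $\tau$ is maximal if and only if $\tau^0$ is. Reciprocity for $\tau$ depends only on $\tau^0$ and, in type $\tA_r$ with odd $r$, on the sign of $\mf$. All basic types have the same Tits index. So by (F3), isotropy does not depend on $\mf$ as long as $\mf\neq\emptyset$. Thus the limit exists by Lemma~\ref{lem:wirsing}\,b).

To get a positive limit, take $G$ from Lemma~\ref{lem:exist}, with $\ell\neq k$ in type $\tA_r$. Choose the hyperspecial type wherever it is available and a vertex elsewhere. This is a global maximal core. It stays global when a set $\mf$ of sign $+1$ is added. Indeed, the only case in which the $\gamma_v$ change is $\tA_r$ with odd $r\geq5$, and there $\bH$ has a distinguished node other than the middle one.

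\smallskip\noindent\emph{The limit in case \textup{(II)}.}
By \eqref{eq:core} and Lemma~\ref{lem:wirsing}\,c) we may assume that $\mf$ is full. At every finite place, $\Ho^1(k_v,\mu_2)=k_v^*/k_v^{*2}$ acts on the vertices through the parity of the valuation (\cite{BP}, 2.3 and 2.7). So $L(\tau_v)$ is either the group of unit classes or the whole group. Let $U$ be the set of places with the second property. It consists of the places of $\mf$ and a set that depends only on $\tau^0$.

The group $\Acal$ is $k^*/k^{*2}$ for $F=\C$ and $\Q_{>0}/\Q^{*2}$ for $F=\R$. The parities of the valuations give an exact sequence
\[
 1\longrightarrow\Acal_0\longrightarrow\Acal\longrightarrow\bigoplus_{v\nmid\infty}\Z/2\Z\longrightarrow\Cl_k/\Cl_k^2\longrightarrow1
\]
with finite $\Acal_0$. Since $U$ meets every ideal class, we obtain
\[
 c(\tau)=1,\qquad|\Acal_\tau|=2^{|U|}\,|\Acal_0|\big/\,|\Cl_k/\Cl_k^2|.
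\]
Hence $\vol(\tau)=V|\mf|^{1/\alpha}$, where $V$ depends only on $\tau^0$.

For $v\in U$ there is a place $v'\neq v$ of $\mf$ in the inverse ideal class. A generator of the product of the two prime ideals, chosen positive if $k=\Q$, lies in $\Acal_\tau$ and has odd valuation at $v$. So $\Acal_\tau$ and $L(\tau_v)$ have the same orbits on the vertices at every place. As all local types are admissible, $\tau$ is maximal.

In type $\tA_1$ all $\gamma_v$ are trivial, so $\tau$ is global. In the types $\tB_r$ and $\tE_7$ reciprocity prescribes the sign of $\mf$. The node $1$ is distinguished in every $p$-adic form and every non-compact archimedean form of these types, so $G$ is isotropic by (F3). By Lemma~\ref{lem:wirsing}\,b) the limit exists and is positive for every core. Finally, cores exist, since we may take all local types to be hyperspecial.
\end{proof}

We write out three families of Hermitian type.

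\begin{corollary}
With positive constants $c$ depending on the group, one has
\begin{align*}
 m_H(x)&\sim c\,x^{1/(p+q-1)}(\log x)^{-1/2} &&\text{for } H=\operatorname{PU}(p,q),\ p,q\geq1,\ p+q\neq2,4,\\
 m_H(x)&\sim c\,x^{1/(2g-2)} &&\text{for } H=\operatorname{PSp}_{2g}(\R),\ g\geq3,\\
 m_H(x)&\sim c\,x^{1/2}(\log x)^{2\sqrt2-1} &&\text{for } H=\operatorname{PSp}_{4}(\R).
\end{align*}
\end{corollary}

\section{Orthogonal groups}

In type $\tD_r$ one has $\sigma=\delta$, so the variation of $\ell$ is no longer a convergent contribution. We work with the series
\[
 \Phi(s)=\sum_{\tau\ \text{global and maximal}}c(\tau)\vol(\tau)^{-s}.
\]
Lemma~\ref{lem:count} gives $m_H(x)\leq6x^s\Phi(s)$. For $\alpha<s\leq\alpha+1$ we have $c(\tau)\vol(\tau)^{-s}\leq B(\tau)^{1+s}W(\tau)^{-s}$ by \eqref{eq:basic}. We sum over the local types, using $d(\tau_v)\geq\delta$ and $\prod_v(1+Cq_v^{-s/\alpha})\leq\zeta(s/\alpha)^{2C}$. In the types $\tD_r$ and $\tE_6$ this yields
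\begin{gather*}\tag{15}\label{eq:Phi}
 \Phi(s)\ll\zeta(s/\alpha)^C\sum_{k,\ell}C^{\nu(D_k)+\nu(D_{\ell/k})}\,h(k,\ell)^{1+s}\,D_k^{-s\dim G/2}\,D_{\ell/k}^{-s/\alpha}.
\end{gather*}
Only pairs $(k,\ell)$ that belong to a global genus need to be included.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,b)]
Cubic extensions $\ell/k$ do not occur. This is clear for $r\neq4$. An isotropic triality form has the central node or all three outer nodes distinguished, whereas $\PSO_0(7,1)$ has only one distinguished node, and this is an outer one.

Since $n\in\{2,4\}$, we have $h=1$. By \eqref{eq:quad}, the sum over $\ell$ in \eqref{eq:Phi} for given $k$ is at most
\[
 C^{1+\nu(D_k)}D_k^{-s\dim G/2}\sum_{\df}C^{\nu(\df)}(\mathrm{N}\df)^{-s/\alpha}\ll C^{\nu(D_k)}D_k^{-r}\,\zeta(s/\alpha)^{C}.
\]
Here we used $\dim G/\delta=r$. As $r\geq3$, the sum over $k$ converges, and $\Phi(s)\ll(s-\alpha)^{-C}$. The choice $s=\alpha+1/\log x$ gives the upper bound.

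For the lower bound take the groups $G$ from Lemma~\ref{lem:exist}. Choose the hyperspecial type at the odd unramified places and any vertex above $2$. At the odd ramified place choose the special vertex with $M=M^*$. This defines a global maximal genus $\tau$. By \eqref{eq:e} we have $\prod_ve(\tau_v)\ll1$, so
\[
 \vol(\tau)\ll D_{\ell/k}^{\sigma/2}=D_{\ell/k}^{1/\alpha}.
\]
Thus $\gg x^\alpha/\log x$ fields $\ell$ contribute to $m_H(x)$.
\end{proof}

Together with part a) this covers real hyperbolic space in every dimension.

\begin{corollary}
Let $H=\PSO_0(N,1)$ with $N\geq4$. Then $m_H(x)=x^{2/N}(\log x)^{O(1)}$, and for even $N$ one has
\[
 m_H(x)\sim c_H\,x^{2/N}(\log x)^{2^{1+2/N}-1}.
\]
For $N=2$ and $N=3$ one has $m_H(x)\sim c_H\,x\log x$.
\end{corollary}

\section{Moments of class groups}

The groups that remain are $\PSL_3(\C)$, those of type $\tE_6$, and those of type $\tD_4$ other than $\PSO_0(7,1)$.

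\begin{proof}[Proof of Theorem~\ref{thm:main}\,c)]
Let $H=\PSL_3(\C)$. The proof of a) used the assumption $H\neq\PSL_3(\C)$ only in order to verify \eqref{eq:conv}. So a single core gives $m_H(x)\gg x^{\alpha}(\log x)^{-1/2}$ unconditionally. Under (T), the series \eqref{eq:conv} converges because $\dim G/\delta=2$ and $\sigma/\delta=5/4$.

In the types $\tD_4$ and $\tE_6$, the proof of the lower bound in b) applies without change. Assume (T). Then $h\ll(D_kD_{\ell/k})^{\varepsilon}$. A cubic extension $\ell/k$ with discriminant $\df$ is determined by a field $K$ with $[K:k]\leq2$ and a cubic character of $K$, both unramified outside $\df$ and infinity. By \eqref{eq:cft} and (T) there are $\ll(D_k\mathrm{N}\df)^\varepsilon$ of them. Since $\dim G/\delta\geq3$, the right hand side of \eqref{eq:Phi} converges for every $s>\alpha$.
\end{proof}

For the real forms of $\tE_6$ we can say exactly what is needed.

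\begin{theorem}\label{thm:E6}
Let $F=\R$ and let $H$ be of type $\tE_6$. Then
\[
 x^{1/13}(\log x)^{-1}\ll m_H(x)\ll x^{3/38+\varepsilon}.
\]
One has $m_H(x)=x^{1/13+o(1)}$ if and only if, for every $\varepsilon>0$,
\begin{gather*}\tag{16}\label{eq:moment}
 \sum_{[\ell:\Q]=2,\ D_\ell\leq X}|\Cl_\ell[3]|^{14/13}\ll X^{1+\varepsilon}.
\end{gather*}
\end{theorem}

\begin{proof}
Write $h=|\Cl_\ell[3]|$. By \eqref{eq:Phi}, the series $\Phi(s)$ converges at a point $s>1/13$ if
\[
 \sum_\ell h^{1+s}D_\ell^{-13s+\varepsilon}<\infty
\]
for some $\varepsilon>0$. By \eqref{eq:DH} and the bound $h\ll D_\ell^{1/3+\varepsilon}$, this holds for $s>3/38$. If \eqref{eq:moment} is true, it holds for all $s>1/13$, since $h^{1+s}\ll h^{14/13}D_\ell^{s-1/13}$. The lower bound is part of Theorem~\ref{thm:main}\,c).

Conversely, assume $m_H(x)=x^{1/13+o(1)}$. Then $\Phi(s)$ converges for all $s>1/13$. Let $\ell$ be any quadratic field that is real if $\bH$ is an inner form and imaginary if $\bH$ is an outer form. Choose $\gamma_\infty$ with twist $\bH$, and let all other $\gamma_v$ be trivial. As $Z$ has order $3$, we have $\Ho^2(\R,Z)=0$, so reciprocity holds. The set of distinguished nodes of $\bH$ is stable under the diagram involution, so the resulting group is isotropic by (F3).

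Take the special vertex with $M=M^*$ at every finite place. This gives a global maximal genus $\tau$ with $|S|\leq C+\nu(D_\ell)$ and $\prod_ve(\tau_v)\ll D_\ell^\varepsilon$. Restriction identifies $\Ho^1_S(\Q,\Zh)$ with the subgroup of $\Ho^1_S(\ell,\Z/3\Z)$ on which $\operatorname{Gal}(\ell/\Q)$ acts by $-1$. This subgroup contains $\Hom(\Cl_\ell,\Z/3\Z)$. By Lemma~\ref{lem:selmer}, both $|\Acal_\tau|$ and $c(\tau)$ are $\gg hD_\ell^{-\varepsilon}$. Hence
\[
 c(\tau)\vol(\tau)^{-s}\gg h^{1+s}D_\ell^{-13s-\varepsilon}.
\]
The convergence of $\Phi(s)$ now shows that the sum in \eqref{eq:moment}, restricted to fields of the given signature, is $\ll_s X^{13s+\varepsilon}$ for every $s>1/13$. By Scholz's reflection theorem, the $3$-ranks of the class groups of $\Q(\sqrt{d})$ and $\Q(\sqrt{-3d})$ differ by at most $1$. This gives the same bound for the other signature.
\end{proof}

\begin{remark}
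a) Kimura (\cite{Ki}, Remarks 7.1 and 7.2) reports two recent announcements. Pagano has announced the bound $O(X)$ for the second moment of $|\Cl_\ell[3]|$ over imaginary-quadratic fields, which would imply \eqref{eq:moment}. Alp\"oge has announced a pointwise bound for torsion in class groups, which would imply (T) and make Theorem~\ref{thm:main} unconditional for every $H$. We have neither checked nor used these results.\\
b) If $H$ has real rank at least $2$, every lattice is arithmetic by Margulis's theorem. Then $m_H(x)$ counts all maximal non-uniform lattices.\\
c) A maximal lattice contains the centre of the ambient group. So the results carry over to connected simple Lie groups with finite centre.
\end{remark}

\end{document}
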